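# Donaldson's equation on Hermitian manifolds without a global cone condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known a priori estimates for Donaldson's equation with Hermitian data assume a pointwise cone condition on the whole manifold. We show that this condition is needed only where a plurisubharmonic Hermitian form on the cotangent bundle degenerates. On homogeneous manifolds, and on manifolds admitting a Hermitian metric of nonnegative bisectional curvature, the estimates are therefore unconditional, and the equation is solvable up to a constant factor for all data. On every compact complex surface we replace the cone condition by an integral inequality on curves of negative self-intersection, which is necessary and sufficient for solvability. The forms need not be closed, and the right-hand side is arbitrary.

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $n\ge2$, with Hermitian metrics $\omega,\chi$, and let $F\in C^\infty(X)$. Write $dd^c=i\partial\bar\partial$ and $\chi_\varphi=\chi+dd^c\varphi$. Donaldson's equation is $\omega\wedge\chi_\varphi^{n-1}=e^F\chi_\varphi^n$. With $g=\omega/(ne^F)$ it reads
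$$\operatorname{tr}_{\chi_\varphi}g=1,\qquad \chi_\varphi>0. \tag{1}$$

For a positive $(1,1)$-form $A$ and a complex hyperplane $H\subset T_xX$, put
$$P_H(A)=\operatorname{tr}_{A|_H}(g|_H),\qquad P(A)=\max_HP_H(A).$$
For a closed set $Z\subset X$ and $\delta\in(0,1)$, the *cone condition on $Z$* is:

> $\mathrm C(Z,\delta)$: there is $v\in C^\infty(X)$ with $\chi_v>0$ and $P(\chi_v)\le1-\delta$ at every point of $Z$.

Nothing is required of $v$ off $Z$.

### Previous results

Li [Li] proved a priori estimates for (1) when $\chi>(n-1)g$. This hypothesis implies $\mathrm C(X,\delta)$ for some $\delta$, with $v=0$.

The best known estimates for Hermitian data assume the global condition $\mathrm C(X,\delta)$, introduced by Song–Weinkove [SW] in the Kähler case. They are due to Guan–Sun [GuS], Sun [Su] and Székelyhidi [Sz]. Guo–Song [GS] proved that solvability up to a constant factor is equivalent to a global cone condition relative to a min-max constant. All these results take a global subsolution as input.

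More is known when $\chi$ and $g$ are both Kähler.

- X. X. Chen treated surfaces [C1] and the case where $g$ has nonnegative bisectional curvature [C2].
- Collins–Székelyhidi [CS] treated toric manifolds.
- G. Chen [GC], Datar–Pingali [DaP] and Song [So] proved a numerical criterion in general.
- Recent work [FM, Liu, SS] describes the obstructing subvarieties and the boundary case.

These results use closedness, which fails for $g$ as soon as $\omega$ is Kähler and $F$ is not constant. On non-Kähler surfaces, Buchdahl's Nakai–Moishezon criterion [Bu] applies to $dd^c$-closed forms. For the real analogue of (1), Sroka [Sr] proved an unobstructed second order estimate in real dimension two.

### New results

Fix a Hermitian metric $\beta$. If $n=2$, take it to be Gauduchon, that is, $dd^c\beta=0$. Call a smooth pair $(\chi,g)$ *$\Lambda$-bounded* if both forms lie between $\Lambda^{-1}\beta$ and $\Lambda\beta$ and have $C^2$ norm at most $\Lambda$.

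A *psh cometric* is a smooth semipositive Hermitian form $q$ on $T^*X$ such that $q^{k\bar l}(z)\xi_k\bar\xi_l$ is plurisubharmonic on the total space of $T^*X$. Put $Z_q=\{\det q=0\}\subset X$. The cometric need not be related to $\chi$ or $g$. There are three basic examples.

- $q=0$. Then $Z_q=X$.
- $q=\sum Y_a\otimes\overline{Y_a}$, with $Y_a$ holomorphic vector fields. Then $Z_q$ is the set where the $Y_a$ fail to span $TX$.
- $q$ is dual to a Hermitian metric of nonnegative Chern bisectional curvature. Then $Z_q=\emptyset$.

A *negative curve* on a surface is an irreducible compact curve $\Gamma$ with $\Gamma^2<0$.

**Theorem 1 (estimates).** *Let $(\chi,g)$ be $\Lambda$-bounded, and let $\varphi$ be a smooth solution of (1) with $\sup\varphi=0$. Assume one of the following.*

- **(A)** *$\mathrm C(Z_q,\delta)$ holds for a psh cometric $q$.*
- **(B)** *$n=2$, and $\int_\Gamma g\le(1-\delta)\int_\Gamma\chi$ for every negative curve $\Gamma$.*
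- **(C)** *$\varphi$ lies in a given compact subset $\mathcal S$ of $C^1(X)$.*

*Then*
$$C^{-1}\beta\le\chi_\varphi\le C\beta,\qquad\|\varphi\|_{C^{2,\nu}}\le C.$$
*The constants $C$ and $\nu\in(0,1)$ depend only on $X,\beta,\Lambda$ and, respectively, on $(q,\delta)$, on $\delta$, or on $\mathcal S$. All higher derivatives of $\varphi$ are bounded in terms of these and of higher norms of $\chi,g$.*

Case (A) with $q=0$ is the best previous estimate and contains Li's theorem. When $Z_q=\emptyset$, case (A) imposes no condition on the data. Case (C) says that on every manifold the cone condition is needed only to obtain $C^1$ compactness.

Call $(\chi,g)$ *solvable* if $\operatorname{tr}_{\chi_\varphi}g$ is constant for some smooth $\varphi$ with $\chi_\varphi>0$. Equivalently, Donaldson's equation can be solved after adding a constant to $F$. By the maximum principle, the constant value of the trace must be
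$$\mu(X)=\inf_{\chi_u>0}\ \max_X\operatorname{tr}_{\chi_u}g\ \ge\ \min_X\operatorname{tr}_\chi g>0.$$
For a compact submanifold $D$, define $\mu(D)$ in the same way from $\chi|_D$ and $g|_D$.

**Theorem 2 (existence).** *Let $\chi,g$ be arbitrary Hermitian metrics and let $q$ be a psh cometric.*

1. *The pair is solvable if and only if some smooth $v$ satisfies $\chi_v>0$ and $P(\chi_v)<\mu(X)$ on $Z_q$. In particular, every pair is solvable if $X$ is homogeneous or admits a Hermitian metric of nonnegative Chern bisectional curvature.*
2. *Suppose that $Z_q\subset D_1\cup\dots\cup D_m$, with each $D_j$ a smooth compact connected hypersurface. The pair is solvable if and only if $\mu(D_j)<\mu(X)$ for all $j$.*
3. *Let $n=2$. The pair is solvable if and only if $\int_\Gamma g<\mu(X)\int_\Gamma\chi$ for every negative curve $\Gamma$. Every pair on $X$ is solvable if and only if $X$ has no negative curve.*

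Part 1 covers tori, flag manifolds, complex parallelizable manifolds and Calabi–Eckmann manifolds. Part 2 covers every toric manifold, with $D_j$ the toric divisors and no symmetry assumed of the data. I do not obtain a criterion in terms of subvarieties for arbitrary $X$ of dimension at least three.

**The dependence on two derivatives of the data is sharp.** Let $X=E^n$, with $E$ an elliptic curve, and let $\chi=\omega$ be the flat product metric. Let $\rho$ be smooth on $E$, equal to $|z|^2$ near $0$ and positive elsewhere. Fix $1<p<2$ and put $h_\epsilon=k_\epsilon(\rho+\epsilon)^{p/2}$, with $k_\epsilon$ chosen so that $1/h_\epsilon$ has mean one. The constants $k_\epsilon$ have a finite positive limit as $\epsilon\to0$.

Solve $1+\varphi_{z\bar z}=1/h_\epsilon$ on the first factor. Then $\varphi$ solves Donaldson's equation with $ne^F=n-1+h_\epsilon$. These $F$ are bounded in $C^{1,p-1}$, but $\varphi_{z\bar z}(0)\to\infty$. So in (A) and (B) the $C^2$ norm cannot be replaced by a $C^{1,s}$ norm with $s<1$.

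### Method

In each case we construct a global subsolution with a uniform margin.

For (A), we average a linear heat flow of $\varphi$ over $N$ logarithmic time scales. The variation of the data costs $O(N)$, while Lelong's monotonicity formula yields a gain of order $N^2$. That heat flow preserves plurisubharmonicity on nonnegatively curved Kähler manifolds is classical; see [NT].

For (B), we deform a Gauduchon test metric by a family of Monge–Ampère equations and again integrate over scales. The idea of combining Lamari's duality with a Monge–Ampère equation is due to Chiose [Ch].

## 2. Reduction to a global cone condition

A constant is *uniform* if it depends only on the quantities listed in Theorem 1. The letters $C,c$ denote positive uniform constants. We use the standard bound $\|\varphi\|_{L^1}\le C$ for functions with $\chi_\varphi>0$ and $\sup\varphi=0$.

For a $(1,0)$-form $\alpha$,
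$$|\alpha|_A^2=\max_V\big(2\operatorname{Re}\alpha(V)-|V|_A^2\big). \tag{2}$$
Hence $\operatorname{tr}_Ag$, $P_H(A)$ and $P(A)$ are convex and nonincreasing in $A$. They are homogeneous of degree $-1$. Extending an $A$-orthonormal basis of $H$ gives
$$P_H(A)<\operatorname{tr}_A\gamma\quad\text{whenever }\gamma>0\text{ and }\gamma|_H=g|_H. \tag{3}$$
Also, $P(A)\le b$ implies $A\ge g/b$.

**Lemma 3.** *Given $Z,\Lambda,\delta$, there are an open set $U\supset Z$ and a finite set $\mathcal F\subset C^\infty(X)$ with the following property. For every $\Lambda$-bounded pair satisfying $\mathrm C(Z,\delta)$, some $v\in\mathcal F$ has $\chi_v>0$ and $P(\chi_v)\le1-\delta/2$ on $U$.*

*Proof.* Suppose $v$ verifies $\mathrm C(Z,\delta)$ for $(\chi,g)$. On a neighbourhood of $Z$ we have $\chi_v>0$ and $P(\chi_v)\le1-3\delta/4$, so $\chi_v\ge\beta/\Lambda$ there. If $\pm(\chi'-\chi)\le\eta\beta$ and $\pm(g'-g)\le\eta\beta$, then on this neighbourhood
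$$\chi'_v\ge(1-\Lambda\eta)\chi_v,\qquad g'\le(1+\Lambda\eta)g.$$
For small $\eta=\eta(\Lambda,\delta)$, the same $v$ therefore works for $(\chi',g')$ with margin $\delta/2$. By Arzelà–Ascoli, the set of pairs in question has a finite $\eta$-net. Take the corresponding functions and intersect their neighbourhoods. ∎

The next two propositions are essentially known [Li, Su, Sz, GS]. We include proofs to obtain the exact forms we need.

**Proposition 4.** *The conclusion of Theorem 1 holds under $\mathrm C(X,\delta)$.*

*Proof.* Take $v$ from Lemma 3. Put $A=\chi_\varphi$ and $L=A^{i\bar l}A^{k\bar j}g_{k\bar l}\partial_i\partial_{\bar j}$. By [Li, Lemma 2.7], every solution of (1) satisfies
$$L\log\operatorname{tr}_gA\ge-C.$$
That pointwise computation uses no cone condition and only two derivatives of $\chi$ and $g$.

At a point, take $g=I$ and $A=\operatorname{diag}(\lambda_i)$, with $\lambda_n$ largest. Then $\sum_{i<n}1/(\chi_v)_{i\bar i}\le P(\chi_v)$. By Cauchy–Schwarz,
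$$L(v-\varphi)=\sum_i\frac{(\chi_v)_{i\bar i}}{\lambda_i^2}-1\ge\frac{(1-1/\lambda_n)^2}{1-\delta/2}-1.$$
This is at least $\delta/4$ when $\lambda_n$ is large. Put $\psi=\varphi-v-\min(\varphi-v)$. The maximum principle for $\log\operatorname{tr}_gA-K\psi$, with $K$ large and uniform, gives $\operatorname{tr}_gA\le Ce^{K\psi}$.

As observed in [TW], such an inequality implies a $C^0$ bound. Indeed, $f=e^{-K\psi}$ has maximum $1$ and satisfies $\Delta_\beta f\ge-Kf\Delta_\beta\psi\ge-C$. The mean value inequality on a small ball about the maximum gives $\int f\beta^n\ge c$. So $\psi\le C$ on a set of uniformly positive measure, and the $L^1$ bound yields $\min\varphi\ge-C$.

Thus $g\le A\le Cg$. The Evans–Krylov estimate in the form of [TWWY], followed by Schauder theory, gives the remaining bounds. ∎

**Proposition 5.** *If $\chi_v>0$ and $P(\chi_v)<\mu:=\mu(X)$ on $X$, then $(\chi,g)$ is solvable.*

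*Proof.* Put $h=\operatorname{tr}_{\chi_v}g$, and choose $\eta\in(0,1)$ with $P(\chi_v)\le(1-\eta)^2\min(h,\mu)$. Choose a smooth function $m$ on $(0,\infty)$ with
$$(1-\eta)\min(x,1)\le m(x)\le\min(x,1),$$
such that $m(x)=x$ for $x\le1/2$ and $m(x)=1$ for $x\ge2$. Put $h_s=s\,m(h/s)$. As $s$ decreases from $2\max h$ to $\frac12\min h$, the function $h_s$ moves from $h$ to a constant.

We solve $\operatorname{tr}_{\chi_\varphi}g=bh_s$ for $\varphi$ modulo constants and $b>0$, starting from $(v,1)$. The linearization in $\varphi$ has index zero. By the maximum principle, its kernel consists of constants and its range does not contain $h_s$. This gives openness.

Evaluating at a maximum of $\varphi-v$ gives $b\ge1$, and evaluating at a minimum bounds $b$ from above. Also $bs\ge\max(bh_s)\ge\mu$. Hence $bh_s\ge(1-\eta)\min(h,\mu)$, so the pair $(\chi,g/(bh_s))$ satisfies $\mathrm C(X,\eta)$. Proposition 4 gives closedness. ∎

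## 3. Subsolutions from the heat flow

**Proposition 6.** *Let $q$ be a psh cometric. Let $(\chi,g)$ be $\Lambda$-bounded and satisfy $\mathrm C(Z_q,\delta)$. Suppose some smooth $\varphi$ has $\chi_\varphi>0$ and $\operatorname{tr}_{\chi_\varphi}g\le1$. Then $\mathrm C(X,\epsilon)$ holds for a uniform $\epsilon>0$.*

Normalize $\sup\varphi=0$. Put $\Delta=q^{k\bar l}\partial_k\partial_{\bar l}$, and solve
$$\partial_tu_t=\Delta u_t,\qquad u_0=\varphi.$$
A smooth solution exists even if $q$ degenerates. This follows from Oleinik's theorem on the Cauchy problem for degenerate parabolic operators with smooth coefficients [SV, §3.2]. To apply it, embed $X$ in a Euclidean space and extend $\Delta$ to a degenerate elliptic operator that is tangent to $X$ and has compactly supported coefficients.

Write $A=A_t=\chi+dd^cu_t$.

**Lemma 7.** *Let $\gamma$ be a time-independent Hermitian metric with a uniform positive lower bound and a uniform $C^2$ bound. Wherever $A\ge g/2$,*
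$$(\partial_t-\Delta)\operatorname{tr}_A\gamma\le C_1,$$
*with $C_1$ uniform.*

*Proof.* Locally $\gamma=\sum_a i\alpha_a\wedge\bar\alpha_a$, with the $(1,0)$-forms $\alpha_a$ uniformly bounded in $C^2$. So it suffices to treat $|\alpha|_A^2$ for one such form. In coordinates, define
$$(\mathcal LB)_{i\bar j}=\Delta B_{i\bar j}+\partial_iq^{k\bar l}\,\partial_{\bar l}B_{k\bar j}+\partial_{\bar j}q^{k\bar l}\,\partial_kB_{i\bar l}+\partial_i\partial_{\bar j}q^{k\bar l}\,B_{k\bar l}.$$
Then $\mathcal L(dd^cu)=dd^c\Delta u$, so $\partial_tA=\mathcal LA-\mathcal L\chi$.

Fix a point $z=0$ and a time $t>0$, and let $V$ be the maximizer in (2) there. Since $A\ge g/2$, we have $|V|_\beta\le C$. Write $q_V=V^i\partial_iq$ and $q_{V\bar V}=V^i\bar V^j\partial_i\partial_{\bar j}q$. Plurisubharmonicity says that for all $\xi,\eta$,
$$q_{V\bar V}^{k\bar l}\xi_k\bar\xi_l+2\operatorname{Re}\big(q_V^{k\bar l}\xi_k\bar\eta_l\big)+q^{k\bar l}\eta_k\bar\eta_l\ge0. \tag{4}$$
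If $\eta$ is a null vector of $q$, scaling $\eta$ in (4) shows that $q_V^{k\bar l}\bar\eta_l=0$. Hence at the given point $q_V^{k\bar l}=a^k_rq^{r\bar l}$ for some matrix $a$. No bound on $a$ will be needed. Taking $\eta_r=-a_r^k\xi_k$ in (4) shows that
$$R^{k\bar l}:=q_{V\bar V}^{k\bar l}-q^{r\bar s}a_r^k\overline{a_s^l}$$
is semipositive.

Extend $V$ to the time-independent holomorphic field $V^k+a_r^kz^r$. In $\Delta|V|_A^2$, the terms containing derivatives of $A$ are exactly those in $(\mathcal LA)(V,\bar V)$. So at the given point
$$(\partial_t-\Delta)|V|_A^2=R^{k\bar l}A_{k\bar l}-(\mathcal L\chi)(V,\bar V). \tag{5}$$
The right side is at least $-C$. Moreover,
$$\Delta\big(\alpha(V)\big)=(\Delta\alpha_k)V^k+q_V^{k\bar l}\partial_{\bar l}\alpha_k$$
is uniformly bounded. By (2), the function $2\operatorname{Re}\alpha(V)-|V|_A^2$ touches $|\alpha|_A^2$ from below at the given point and time. Therefore $(\partial_t-\Delta)|\alpha|_A^2\le C$. ∎

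*Proof of Proposition 6.* Take $U\supset Z_q$ and $v\in\mathcal F$ from Lemma 3.

**Step 1: an improved bound on each hyperplane.** There is a uniform $r\in(0,1)$ such that each $x\in X\setminus U$ is the centre of a coordinate ball $B_{3r}$ on which $q$ is uniformly positive definite. We take these coordinates from a fixed finite atlas, by translations and unitary rotations. Given a hyperplane $H\subset T_xX$, arrange that $H=\ker dz_1$.

Let $\alpha=\rho\,dz_1$, where $\rho$ is a cutoff supported in $B_{2r}$ and equal to a small positive uniform constant on $B_r$. We choose it so that
$$\gamma=g-i\alpha\wedge\bar\alpha\ge g/2.$$
Fix $C_1$ so that Lemma 7 holds for $g$ and for all these $\gamma$. Put $T=\min(r^2,1/(2C_1))$.

As long as $A_t\ge g/2$ and $t\le T$, the maximum principle gives
$$\operatorname{tr}_{A_t}g\le1+C_1t\le3/2, \tag{6}$$
and hence $A_t\ge2g/3$. By continuity, (6) holds on all of $[0,T]$.

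The function $G=1+C_1t-\operatorname{tr}_{A_t}\gamma$ satisfies $(\partial_t-\Delta)G\ge0$ and $G(\cdot,0)\ge|\alpha|_{A_0}^2$. In particular $G\ge0$ on $X\times[0,T]$. The Dirichlet heat kernel of $\Delta$ on $B_{2r}$, evaluated at $(0,z,t)$, is at least $ct^{-n}$ for $|z|^2\le t\le r^2$ [Ar]. Comparison on this ball gives
$$G(x,t)\ge ct^{-n}\int_{|z|^2\le t}|dz_1|_{A_0}^2\,dV. \tag{7}$$
Since $\gamma|_H=g|_H$, (3) gives
$$P_H(A_t)\le1+C_1t-G(x,t). \tag{8}$$

**Step 2: the radial part of $A_0$ has bounded mass.** Let $\zeta=\sum z_j\,\partial/\partial z_j$. We claim that
$$\int_{B_r}|\zeta|_{A_0}^2\,|z|^{-2n}\,dV\le C. \tag{9}$$
Choose a uniform $K$ such that $\psi=\varphi+K|z|^2$ satisfies $dd^c\psi\ge A_0$ on $B_{3r}$. Let $m(s)$ be the mean of $\psi$ on the sphere $|z|=e^s$. It is convex and nondecreasing, and $m''(s)$ is four times the mean of $\psi_{i\bar j}z_i\bar z_j$ on that sphere. So the integral in (9) is at most
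$$Cm'(\log r)\le C'\big(m(\log2r)-m(\log r)\big).$$
Now $m(\log2r)\le C$ because $\varphi\le0$. Also $m(\log r)$ is at least the mean of $\psi$ on $B_r$, which is at least $-C$ by the $L^1$ bound. This proves (9).

**Step 3: averaging over scales.** For large $N$, put
$$t_0=e^{-N}T,\qquad I=\int_{t_0}^T\frac{dt}{t^2}=\frac{e^N-1}{T},\qquad\tilde\varphi=\frac1I\int_{t_0}^Tu_t\,\frac{dt}{t^2}.$$
Then $\chi_{\tilde\varphi}\ge g/2$. By convexity and (6),
$$P(\chi_{\tilde\varphi})\le1+C_1N/I\quad\text{on }X. \tag{10}$$

Let $\mathcal R=\{t_0\le|z|^2\le T/2\}$. Integrate (7), keeping only the times $|z|^2\le t\le2|z|^2$. Then use Cauchy–Schwarz, (9), and the inequality $|z_1|\le|dz_1|_{A_0}|\zeta|_{A_0}$. This gives
$$\int_{t_0}^TG(x,t)\frac{dt}{t^2}\ \ge\ c\int_{\mathcal R}\frac{|dz_1|_{A_0}^2}{|z|^{2n+2}}\,dV\ \ge\ c'\Big(\int_{\mathcal R}\frac{|z_1|}{|z|^{2n+1}}\,dV\Big)^2=c''(N-\log2)^2.$$
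The constants do not depend on $x\notin U$ or on $H$. By (8) and convexity, once $N$ exceeds a uniform constant,
$$P(\chi_{\tilde\varphi})\le1-cN^2/I\quad\text{on }X\setminus U. \tag{11}$$

**Step 4: combining with $v$.** Put $\sigma=N^{3/2}/I$, which tends to $0$ as $N\to\infty$. Let $w=(1-\sigma)\tilde\varphi+\sigma v$.

On $U$ we have $\chi_w>0$, and (10) gives
$$P(\chi_w)\le1+\frac{C_1N-\frac\delta2N^{3/2}}{I}.$$
Since $v$ belongs to a fixed finite set, $\chi_v\ge-C\chi_{\tilde\varphi}$ on $X$. So $\chi_w\ge(1-C\sigma)\chi_{\tilde\varphi}>0$. Off $U$, (11) now gives
$$P(\chi_w)\le\frac{1-cN^2/I}{1-CN^{3/2}/I}.$$
For a large uniform $N$, both bounds are uniform constants smaller than $1$. ∎

**Proof of Theorem 1(A).** Combine Propositions 6 and 4. ∎

**Proof of Theorem 2(1).** Necessity follows from (3), taking $v$ to be the solution.

For sufficiency, rescale $g$ so that $\mu(X)=1$. By compactness, $\mathrm C(Z_q,\delta)$ holds for some $\delta$. For $0<\eta<1$, the definition of $\mu(X)$ shows that Proposition 6 applies to $(\chi,g/(1+\eta))$, with $\epsilon$ independent of $\eta$. For the original pair we obtain $w$ with $\chi_w>0$ and $P(\chi_w)\le(1+\eta)(1-\epsilon)$ on $X$. Take $\eta$ small and apply Proposition 5. ∎

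**Proof of Theorem 1(C).** Run the heat flow with $q=\beta^{-1}$, which need not be psh. The matrix $a$ in Lemma 7 exists and is bounded, because $q$ is invertible. So (5) holds with $|R|\le C$, and wherever $A\ge g/2$,
$$(\partial_t-\Delta)\operatorname{tr}_Ag\le C(1+|A|_\beta).$$

The heat semigroup satisfies $\|e^{t\Delta}f\|_{C^2}\le Ct^{-1/2}\|f\|_{C^1}$ for $t\le1$. Approximate $\mathcal S$ in $C^1$ by a finite set of smooth functions. It follows that for each $\eta>0$ there is $T\in(0,1]$, depending only on $\eta$ and uniform quantities, such that
$$1+|A_t|_\beta\le\eta t^{-1/2}\qquad(0<t\le T).$$
For small $\eta$, the argument for (6) gives $A_T\ge g/2$ and $\operatorname{tr}_{A_T}g\le1+C\eta\sqrt T$.

If $e$ is an $A_T$-unit normal to a hyperplane $H$, then $|e|_g^2\ge c\sqrt T/\eta$. Hence
$$P_H(A_T)=\operatorname{tr}_{A_T}g-|e|_g^2\le1+(C\eta-c/\eta)\sqrt T.$$
Fix $\eta$ small and apply Proposition 4. ∎

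## 4. Gluing

We use a standard construction; compare [DP]. Let $\mathcal K$ be an open subset of the bundle of real $(1,1)$-forms. Assume its fibres are convex and stable under adding semipositive forms.

Call a smooth function $v$ *good* where $dd^cv\in\mathcal K$. Call a compact set *good* if some function is good on a neighbourhood of it. A regularized maximum of two good functions is good, because its complex Hessian dominates a convex combination of theirs. We use a regularized maximum that equals the maximum when the arguments differ by at least $1$.

For a hypersurface $D$, let $s_D$ be the canonical section of $\mathcal O(D)$, and fix a smooth metric on this bundle. Then $dd^c\log|s_D|^2=2\pi[D]-\Theta_D$, with $\Theta_D$ smooth and closed.

**Lemma 8.** *If a compact hypersurface $D$ and a compact set $Z$ are good, so is $D\cup Z$.*

*Proof.* Let $v_1,v_2$ be good near the closures of open sets $U_1\supset D$ and $U_2\supset Z$. For small $\epsilon>0$, the function $v_2'=v_2+\epsilon\log|s_D|^2$ is good on $U_2\setminus D$.

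Choose $K$ so that $v_1-K<v_2'-2$ on $\partial U_1\cap\overline{U_2}$. Then choose a neighbourhood $U_1'\Subset U_1$ of $D$ such that $v_1-K>v_2'+2$ on $U_1'\cap U_2$. Take $v_1-K$ on $U_1'$, take $v_2'$ on $U_2\setminus U_1$, and take their regularized maximum on $U_1\cap U_2$. This defines a good function on $U_1'\cup U_2$. ∎

**Proof of Theorem 2(2).** Necessity follows by restricting a solution to $D_j$ and using (3).

For sufficiency, let
$$\mathcal K=\{B:\ \chi+B>0,\ \operatorname{tr}_{\chi+B}g<\mu(X)\}.$$
Since $\mu(D_j)<\mu(X)$, there is $v\in C^\infty(X)$ such that $\chi_v|_{D_j}>0$ and the trace of $g|_{D_j}$ with respect to it is less than $\mu(X)$.

Along $D_j$, the form $dd^c|s_{D_j}|^2$ is semipositive with kernel $TD_j$. So $\chi_v+Kdd^c|s_{D_j}|^2$ is positive along $D_j$ for large $K$. As $K\to\infty$, the trace of $g$ with respect to this form converges uniformly on $D_j$ to the restricted trace. Thus each $D_j$ is good. By Lemma 8 their union is good, and Theorem 2(1) applies. ∎

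## 5. Surfaces

In this section $n=2$ and $dd^c\beta=0$. Functions on $X$ are integrated against $\beta^2$. We use three published results.

- **Guan–Li** [GL, Theorem 1.4]. Let $\Omega$ be a Hermitian metric. Let $\Psi:\mathbb R\to(0,\infty)$ be smooth, with $\Psi'>0$, $\Psi(-\infty)=0$ and $\Psi(+\infty)=\infty$. Then $(\Omega+dd^cw)^2=\Psi(w)\beta^2$ has a smooth solution with $\Omega+dd^cw>0$.
- **Lamari** [La, Lemme 3.3]. Let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed. If $\int\theta\wedge\Omega\ge0$ for all Gauduchon metrics $\Omega$, then $\theta+dd^c\psi\ge0$ for some quasi-psh function $\psi$.
- **Demailly** [De, Proposition 3.7]. If $\theta+dd^c\psi\ge\kappa\beta$ with $\kappa>0$, there is a quasi-psh $\psi'$ with $\theta+dd^c\psi'\ge\frac\kappa2\beta$. It is smooth off its polar set, which is a proper analytic subset. Locally $\psi'=k\log\sum|f_j|^2+O(1)$, with $k>0$ and $f_j$ holomorphic.

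The main step is the following inequality of Hodge index type. The metric $S$ in it need not be $dd^c$-closed.

**Proposition 9.** *Let $a,b>0$, and let $S$ be a Hermitian metric with*
$$S^2\ge a^2\beta^2,\qquad dd^cS\le b\,\beta^2,\qquad\int S\wedge\beta\le b.$$
*There is $\kappa=\kappa(X,\beta,a,b)>0$ such that $\int S\wedge\Omega\ge\kappa\int\beta\wedge\Omega$ for every Gauduchon metric $\Omega$.*

*Proof.* Here constants depend only on $X,\beta,a,b$. Normalize $\int\beta\wedge\Omega=1$ and put $\tau_0=\int S\wedge\Omega>0$. We may assume $\tau_0<1$.

Let $M=(b+1)/a$. For $\tau\in[\tau_0,1]$, we solve
$$\Omega_\tau:=\Omega+\tau\beta+dd^cw_\tau>0,\qquad\Omega_\tau^2=M^2w_\tau^2\,\beta^2,\qquad w_\tau>0. \tag{12}$$
To do so, choose $\eta>0$ with $M^2\eta^2\beta^2<\Omega^2$, and apply the Guan–Li theorem with a function $\Psi$ equal to $M^2w^2$ for $w\ge\eta$. At a minimum of the solution we have $\Psi(w_\tau)\beta^2\ge\Omega^2$. So $w_\tau>\eta$ everywhere, and (12) holds.

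**Step 1: first and second moments.** The arithmetic-geometric mean inequality gives $S\wedge\Omega_\tau\ge aMw_\tau\beta^2$. Integrating by parts,
$$(b+1)\int w_\tau\le\int S\wedge\Omega_\tau=\tau_0+\tau\int S\wedge\beta+\int w_\tau\,dd^cS\le\tau_0+b\tau+b\int w_\tau.$$
Thus
$$\int w_\tau\le(b+1)\tau. \tag{13}$$
Since $\Omega+\tau\beta$ is $dd^c$-closed, Stokes' theorem gives
$$M^2\int w_\tau^2=\int(\Omega+\tau\beta)^2\ge2\tau. \tag{14}$$

**Step 2: monotonicity.** The function $W_\tau=w_\tau/\tau$ solves
$$(\tau^{-1}\Omega+\beta+dd^cW_\tau)^2=M^2W_\tau^2\beta^2.$$
At a maximum of $W_\tau-W_{\tau_0}$, the positive form in parentheses is at most the corresponding form for $\tau_0$. So $W_\tau\le W_{\tau_0}$ at that point, and hence everywhere. With $W=W_{\tau_0}$, we have
$$w_\tau\le\tau W,\qquad\int W\le b+1. \tag{15}$$

**Step 3: third moment.** We claim that
$$\int w_\tau^3\le C\int w_\tau. \tag{16}$$

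Let $\Omega'$ be any Gauduchon metric. In a coordinate ball, multiply $\log(|z|^2+r^2)$ by a fixed cutoff equal to $1$ near $0$. For small $r$, the complex Hessian of the product is at least $-C\beta$ on $X$ and at least $cr^{-2}\beta$ on $B_r$. Its integral against $\Omega'$ vanishes. Therefore
$$\int_{B_r}\Omega'\wedge\beta\le Cr^2\int_X\Omega'\wedge\beta.$$
Apply this to $\Omega_\tau$ and to $\Omega+\tau\beta$, which both have mass $1+\tau\int\beta^2$. Their difference is $dd^cw_\tau$. So, with $\Delta_0$ the Euclidean Laplacian of a chart,
$$\int_{B_r}|\Delta_0w_\tau|\le Cr^2 \tag{17}$$
for all coordinate balls.

On a fixed coordinate ball $B\subset\mathbb R^4$, write $w_\tau$ as the Newtonian potential of $1_B\Delta_0w_\tau$ plus a harmonic function. The harmonic function is bounded in $L^1$ by (13) and (17). Hence on a smaller ball,
$$|\nabla w_\tau(y)|\le C+C\int_B|y-z|^{-3}|\Delta_0w_\tau(z)|\,dV(z).$$
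Integrate over a ball $B_r$. Split the $z$-integral into $B_{2r}$ and dyadic annuli, and use (17):
$$\int_{B_r}|\nabla w_\tau|\le Cr^4+Cr\cdot r^2+Cr^4\sum_{k\ge1}(2^kr)^{-3}(2^kr)^2\le Cr^3.$$
By Poincaré's inequality, $w_\tau$ has BMO norm at most $C$ on each of finitely many fixed coordinate cubes $Q$ covering $X$.

By (13), we can fix a constant $h$ exceeding the mean of $w_\tau$ on each $Q$. The Calderón–Zygmund decomposition at height $h$ gives disjoint cubes $Q_j\subset Q$ such that:

- $\sum|Q_j|\le h^{-1}\int_Qw_\tau\,dV$;
- the mean of $w_\tau$ on each $Q_j$ is at most $16h$;
- $w_\tau\le h$ almost everywhere on $Q\setminus\bigcup Q_j$.

The John–Nirenberg inequality gives $\int_{Q_j}w_\tau^3\,dV\le C|Q_j|$. Summing proves (16).

**Step 4: integration over scales.** By (13) and (16), we have $\int_{\{w_\tau>K\}}w_\tau^2\le C\tau/K$. Fix $K$ so that this is at most $\tau/M^2$. Then (14) and (15) give
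$$\frac\tau{M^2}\le\int\min(\tau W,K)^2\qquad(\tau_0\le\tau\le1).$$
For every number $W>0$,
$$\int_0^\infty\min(\tau W,K)^2\,\frac{d\tau}{\tau^2}=2KW.$$
Integrating the previous inequality against $d\tau/\tau^2$ therefore yields
$$M^{-2}\log(1/\tau_0)\le2K\int W\le2K(b+1).$$
So we may take $\kappa=\exp(-2K(b+1)M^2)$. ∎

The next lemma adapts a standard argument for closed forms.

**Lemma 10.** *Let $\theta$ be a smooth real $(1,1)$-form and let $\kappa>0$. Suppose that $\int\theta\wedge\Omega\ge\kappa\int\beta\wedge\Omega$ for all Gauduchon metrics $\Omega$, and that $\int_\Gamma\theta>0$ for all negative curves $\Gamma$. Then $\theta+dd^cu>0$ for some $u\in C^\infty(X)$.*

*Proof.* The theorems of Lamari and Demailly give a function $\psi$ with analytic singularities such that $\theta+dd^c\psi\ge\frac\kappa2\beta$. It is smooth off its polar set $\Sigma$, which is a finite union of curves and points.

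First we show that $\int_\Gamma\theta>0$ for every irreducible curve $\Gamma$. There is $k\ge0$ such that $\psi'=\psi-k\log|s_\Gamma|^2$ is locally bounded above on $X$ and bounded near a generic point of $\Gamma$. The inequality
$$\theta-k\Theta_\Gamma+dd^c\psi'\ge\tfrac\kappa2\beta$$
holds off $\Gamma$, and so extends across $\Gamma$. Pulling back to the normalization of $\Gamma$ and integrating gives
$$\int_\Gamma\theta\ge2\pi k\,\Gamma^2+\frac\kappa2\int_\Gamma\beta.$$
This is positive if $\Gamma^2\ge0$. The case $\Gamma^2<0$ is the hypothesis.

Now use Section 4 with $\mathcal K=\{B:\theta+B>0\}$. We show that every irreducible curve $\Gamma$ is good. Since $\int_\Gamma\theta>0$, there is a smooth $f$ on the normalization with $\theta+dd^cf>0$ there. Let $\ell$ be smooth on $X\setminus\operatorname{Sing}\Gamma$ and equal to $\log|z|^2$ in coordinates centred at each singular point. For small $\epsilon>0$, the function $f+\epsilon\ell$ satisfies the same strict inequality on $\Gamma_{\rm reg}$, and tends to $-\infty$ at the singular points.

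In a small ball about each singular point, replace $f+\epsilon\ell$ by its regularized maximum with $K|z|^2-K'$. Here $K$ is chosen so that $K|z|^2$ is good, and $K'$ is so large that nothing changes near the boundary of the ball. The result extends to a smooth function $v$ on $X$ that equals $K|z|^2-K'$ near each singular point. The form $\theta+dd^cv$ is positive near those points and positive on $T\Gamma_{\rm reg}$. So $v+K''|s_\Gamma|^2$ is good near $\Gamma$ for large $K''$.

Isolated points are clearly good. By Lemma 8, $\Sigma$ is good. Let $v$ be good near the closure of a neighbourhood $U$ of $\Sigma$, and choose $K$ with $v-K<\psi-2$ on $\partial U$. Define $u$ as the regularized maximum of $\psi$ and $v-K$ in $U$, and as $\psi$ outside $U$. Then $u$ is smooth and good on $X$. ∎

We now return to the equation. Suppose that $(\chi,g)$ is $\Lambda$-bounded, $\chi_\varphi>0$ and $\operatorname{tr}_{\chi_\varphi}g\le1$. The eigenvalues of $\chi_\varphi$ relative to $g$ satisfy $\lambda_i>1$ and $(\lambda_1-1)(\lambda_2-1)\ge1$; this is the reduction used in [C1]. So $S=\chi_\varphi-g$ is a Hermitian metric with
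$$S^2\ge g^2,\qquad dd^cS=dd^c(\chi-g),\qquad\int S\wedge\beta=\int(\chi-g)\wedge\beta.$$
Proposition 9 gives $\kappa=\kappa(X,\beta,\Lambda)>0$ such that
$$\int(\chi-g)\wedge\Omega\ge\kappa\int\beta\wedge\Omega\quad\text{for all Gauduchon metrics }\Omega. \tag{18}$$

**Proof of Theorem 1(B).** Put $\epsilon=\frac12\min(\kappa,\delta/\Lambda)$. By (18) and the hypothesis on negative curves, Lemma 10 applies to $\theta=\chi-g-\epsilon\beta$. It gives $u$ with $\chi_u\ge(1+\epsilon/\Lambda)g$. Since $n=2$, this means $P(\chi_u)\le(1+\epsilon/\Lambda)^{-1}$. Apply Proposition 4. ∎

**Proof of Theorem 2(3).** A solution satisfies $g<\mu(X)\chi_\varphi$. Integrating over $\Gamma$ proves necessity.

For sufficiency, rescale $g$ so that $\mu(X)=1$. For $0<\eta<1$, inequality (18) holds for the pair $(\chi,g/(1+\eta))$, with $\kappa$ independent of $\eta$. Letting $\eta\to0$ gives (18) for $(\chi,g)$. Lemma 10 then gives $u$ with $\chi_u>g$, and Proposition 5 gives a solution.

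In particular, every pair is solvable if $X$ has no negative curve. Conversely, let $\Gamma$ be a negative curve, and put
$$\theta_s=\beta+s\Theta_\Gamma,\qquad0<s<s_0=\frac{\int_\Gamma\beta}{2\pi|\Gamma^2|}.$$
This form has positive integral on every irreducible curve. For every Gauduchon metric $\Omega$,
$$\int\theta_s\wedge\Omega=\int\beta\wedge\Omega+2\pi s\int_\Gamma\Omega\ge\int\beta\wedge\Omega.$$
By Lemma 10 there is a metric $\chi=\theta_s+dd^cu$, and it is Gauduchon. Taking $\Omega=\chi$ above gives $\int\chi^2\ge\int\beta\wedge\chi$.

If $(\chi,\beta)$ were solvable, integrating the equation would give
$$\mu(X)=\frac{2\int\beta\wedge\chi}{\int\chi^2}\le2.$$
The necessary condition would then give $\int_\Gamma\beta<2\int_\Gamma\theta_s$. This fails for $s$ near $s_0$, because the right side tends to $0$. ∎

## References

- [Ar] D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1968).
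- [Bu] N. Buchdahl, *A Nakai–Moishezon criterion for non-Kähler surfaces*, Ann. Inst. Fourier 50 (2000).
- [C1] X. X. Chen, *On the lower bound of the Mabuchi energy and its application*, IMRN (2000).
- [C2] X. X. Chen, *A new parabolic flow in Kähler manifolds*, Comm. Anal. Geom. 12 (2004).
- [Ch] I. Chiose, *The Kähler rank of compact complex manifolds*, J. Geom. Anal. 26 (2016).
- [CS] T. Collins, G. Székelyhidi, *Convergence of the J-flow on toric manifolds*, J. Differential Geom. 107 (2017).
- [DaP] V. Datar, V. Pingali, *A numerical criterion for generalised Monge–Ampère equations on projective manifolds*, GAFA 31 (2021).
- [De] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).
- [DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004).
- [FM] H. Fang, B. Ma, *The J-null locus and local regularity of weak solutions of the semistable J-equation*, arXiv:2609.26340.
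- [GC] G. Chen, *The J-equation and the supercritical deformed Hermitian–Yang–Mills equation*, Invent. Math. 225 (2021).
- [GL] B. Guan, Q. Li, *Complex Monge–Ampère equations and totally real submanifolds*, Adv. Math. 225 (2010); numbering as in arXiv:0910.1851.
- [GS] B. Guo, J. Song, *Sup-slopes and sub-solutions for fully nonlinear elliptic equations*, arXiv:2405.03074.
- [GuS] B. Guan, W. Sun, *On a class of fully nonlinear elliptic equations on Hermitian manifolds*, arXiv:1301.5863.
- [La] A. Lamari, *Courants kählériens et surfaces compactes*, Ann. Inst. Fourier 49 (1999).
- [Li] Y. Li, *A priori estimates for Donaldson's equation over compact Hermitian manifolds*, Calc. Var. PDE 50 (2014).
- [Liu] J. Liu, *Finiteness of null subvarieties and optimal destabilizers for the J-equation*, arXiv:2609.14713.
- [NT] L. Ni, L.-F. Tam, *Plurisubharmonic functions and the structure of complete Kähler manifolds with nonnegative curvature*, J. Differential Geom. 64 (2003).
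- [So] J. Song, *Nakai–Moishezon criterions for complex Hessian equations*, arXiv:2012.07956.
- [Sr] M. Sroka, *Remarks on Hessian quotient equations on Riemannian manifolds*, arXiv:2501.03386.
- [SS] P. Sivaram, Z. Sjöström Dyrefelt, *Finiteness and rigidity of optimal destabilizing subvarieties for the J-equation*, arXiv:2608.31122.
- [Su] W. Sun, *On a class of fully nonlinear elliptic equations on closed Hermitian manifolds*, J. Geom. Anal. 26 (2016).
- [SV] D. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
- [SW] J. Song, B. Weinkove, *On the convergence and singularities of the J-flow with applications to the Mabuchi energy*, Comm. Pure Appl. Math. 61 (2008).
- [Sz] G. Székelyhidi, *Fully non-linear elliptic equations on compact Hermitian manifolds*, J. Differential Geom. 109 (2018).
- [TW] V. Tosatti, B. Weinkove, *Estimates for the complex Monge–Ampère equation on Hermitian and balanced manifolds*, Asian J. Math. 14 (2010).
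- [TWWY] V. Tosatti, Y. Wang, B. Weinkove, X. Yang, *$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry*, Calc. Var. PDE 54 (2015).
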